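\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\operatorname{L}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\C}{\operatorname{C}}
\renewcommand{\d}{\: \mathrm{d}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\gp}{C_{1,p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\To}{\texorpdfstring{$\Longrightarrow$}{=>}}

\title[Sobolev functions vanishing on a boundary part]
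{An elementary proof of the characterizations of Sobolev functions
vanishing on a boundary part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Egert and Tolksdorf gave six equivalent ways of saying that a function in
$\W^{1,p}(\Omega)$ vanishes on a closed part of $\partial\Omega$. We give a
short proof of their full theorem from textbook facts on Sobolev functions.
The theory of functions of bounded variation is replaced by Baire's theorem
and Poincar\'e's inequality, and no trace theory in Besov spaces is needed.
An example shows that the dimensional restriction in their last condition
cannot be relaxed, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Introduction}

\noindent Let $\Omega \subseteq \R^n$, $n \geq 2$, be a bounded domain, let
$D \subseteq \partial \Omega$ be closed, and let $1<p<\infty$. In the weak
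formulation of a mixed boundary value problem, a Dirichlet condition on $D$ is
imposed by working in $\W^{1,p}_D(\Omega)$, the $\W^{1,p}(\Omega)$-closure of
\begin{align*}
 \C_D^\infty(\Omega) :=
 \{\varphi|_\Omega : \varphi \in \C_0^\infty(\R^n \setminus D)\}.
\end{align*}
One would like to recognize the members of this space from their behavior near
$D$. Given an open set $U$ and $f \in \L^1(U)$, we say that $f$ has
\emph{vanishing interior trace} at $x \in \partial U$ if
\begin{align*}
 \lim_{r \to 0} \frac{1}{|B(x,r)|} \int_{B(x,r) \cap U} |f| \d y = 0.
\end{align*}
Exceptional sets are measured by the capacity
\begin{align*}
 \gp(Z) := \inf \big\{ \|h\|_{\L^p(\R^n)}^p : h \geq 0, \;
 G_1 \ast h \geq 1 \text{ on $Z$} \big\},
\end{align*}
an outer measure built from the Bessel kernel $G_1$ of order one.

Egert and Tolksdorf~\cite{ET} proved that $u \in \W^{1,p}(\Omega)$ lies in
$\W^{1,p}_D(\Omega)$ exactly when its interior trace vanishes $\gp$-almost
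everywhere on $D$. Their only geometric hypothesis is the following.

\begin{assumption}
\label{ass:Extension}
For each $x \in \cl{\partial \Omega \setminus D}$ there are an open set
$U_x \ni x$, with $U_x \cap \Omega$ connected, and a bounded linear extension
operator $\E_x: \W^{1,p}(U_x \cap \Omega) \to \W^{1,p}(\R^n)$.
\end{assumption}

They gave further characterizations when $D$ is \emph{$l$-Ahlfors regular} for
some $l>0$, meaning that its Hausdorff measure satisfies
$\cH_l(B(x,r) \cap D) \sim r^l$ for $x \in D$ and $0<r<1$. The complete list
is Theorem~\ref{thm:main} below.

The core of the proof in \cite{ET} is the case $D = \partial \Omega$, due to
Swanson and Ziemer~\cite{SZ}. There the zero extension is first shown to be of
bounded variation. A theorem of Federer makes it continuous on almost all
lines, the Banach--Zarecki criterion makes it absolutely continuous on them,
and the Havin--Bagby theorem~\cite[Thm.~9.1.3]{AH} concludes. The later proofs
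known to us, which are set in metric spaces, also pass through functions of
bounded variation and sets of finite perimeter~\cite{KKST, Lahti}. For the
remaining equivalences, \cite{ET} quotes the extension theorem and both
directions of the Hardy characterization from \cite{EHR}, as well as
\cite[Cor.~4.5]{BMMM}, which rests on the trace theory of Jonsson and
Wallin~\cite{JW}. For extension domains, a more general Hardy characterization
with capacitary weights was recently obtained by Hara~\cite{Hara} using fine
potential theory.

The proof in this note uses none of these results. Its main point is the
following. If the interior trace of $f \geq 0$ vanishes at $x$, then for $t>0$
the function $(f-t)_+$ is \emph{equal to zero} on most of every small ball
around $x$. Suppose that this holds at all boundary points, and consider the
closed set of those near which $(f-t)_+$ cannot be approximated by test
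functions. If that set were non-empty, Baire's theorem would make the
meaning of `small' uniform on a portion of it. Poincar\'e's inequality would
then allow us to cut the function off near this portion, a contradiction. A
second saving comes from the order of the implications: the Hardy condition
leads from Hausdorff measure back to capacity, so that no Besov spaces appear.

Applying Baire's theorem to a set of bad points is an old device, familiar from
the Looman--Menchoff theorem~\cite{Saks}. We have not seen it used for the
present problem. The other techniques are known, and we name their sources
where they occur.

\section{The main result}
\label{Sec:Result}

\noindent The following is \cite[Thm.~2.1]{ET}. We write $v_B$ for the mean of
$v$ over $B$ and $\dist_D$ for the distance to $D$, with
$\dist_\emptyset = \infty$. The \emph{precise representative} of a locally
integrable function $v$ is $\fv(x) := \lim_{r \to 0} v_{B(x,r)}$, defined
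wherever the limit exists.

\begin{theorem}[Egert--Tolksdorf]
\label{thm:main}
Suppose that $\Omega$, $D$ and $p$ are as above and satisfy
Assumption~\ref{ass:Extension}. For $u \in \W^{1,p}(\Omega)$, conditions
\textup{(i)--(iii)} are equivalent.
\begin{enumerate}
 \item[(i)] $u \in \W^{1,p}_D(\Omega)$.
 \item[(ii)] The interior trace of $u$ vanishes $\gp$-almost everywhere on $D$.
 \item[(iii)] Some $v \in \W^{1,p}(\R^n)$ with $v|_\Omega = u$ has $\fv = 0$
 $\gp$-almost everywhere on $D$.
\end{enumerate}
When $D$ is $l$-Ahlfors regular with $n-p<l<n$, the next two conditions can be
added to the list.
\begin{enumerate}
 \item[(iv)] Some $v \in \W^{1,p}(\R^n)$ with $v|_\Omega = u$ has $\fv = 0$
 $\cH_l$-almost everywhere on $D$.
 \item[(v)] $u/\dist_D \in \L^p(\Omega)$.
\end{enumerate}
When, moreover, $l \leq n-1$, so can the last one.
\begin{enumerate}
 \item[(vi)] The interior trace of $u$ vanishes $\cH_l$-almost everywhere
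 on $D$.
\end{enumerate}
\end{theorem}

\begin{remark}
It is asked in \cite[Rem.~2.3]{ET} whether $l \leq n-1$ is needed for (vi).
It is: Example~\ref{Ex:Sharp} shows that the equivalence fails for every
$l \in (n-1,n)$ and every $p$.
\end{remark}

Section~\ref{Sec:Preliminaries} lists the classical facts we rely on and proves
two known lemmas. The new argument is in Section~\ref{Sec:Dirichlet}, and the
theorem is deduced in Section~\ref{Sec:Proof}.

\section{Averages of Sobolev functions}
\label{Sec:Preliminaries}

\noindent We freely use the product and truncation rules for Sobolev functions,
the inequalities of Poincar\'e and Sobolev, and the Hardy--Littlewood maximal
theorem. Beyond these we need only the following textbook facts. For (a) see
\cite[Thm.~6.2.1 \& Prop.~2.3.8]{AH}, for (b) see \cite[Sec.~1.2]{AH}, and for
(c) see \cite[Thm.~2.6.16]{Ziemer}. If $p>n$, then only the empty set has
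capacity zero, and (a) follows from Morrey's embedding.

\begin{proposition}
\label{prop:Classical}
Let $1<p<\infty$.
\begin{enumerate}
 \item[(a)] If $v \in \W^{1,p}(\R^n)$, then $\gp$-almost every $x$ is a
 Lebesgue point of $v$, that is, $\fv(x)$ exists and
 $\int_{B(x,r)} |v - \fv(x)| \d y = o(r^n)$ as $r \to 0$. If $v_k \to v$ in
 $\W^{1,p}(\R^n)$, then a subsequence of $(\fv_k)$ tends to $\fv$
 $\gp$-almost everywhere.
 \item[(b)] Convolution with $G_1$ is bounded from $\L^p(\R^n)$ to
 $\W^{1,p}(\R^n)$. The kernel is positive and lower semicontinuous, and
 $G_1(y) \gtrsim |y|^{1-n}$ for $|y| \leq 1$.
 \item[(c)] If $l > \max\{0,n-p\}$ and $\gp(Z) = 0$, then $\cH_l(Z) = 0$.
\end{enumerate}
\end{proposition}

The first lemma is a standard trace inequality.

\begin{lemma}
\label{lem:Trace}
Let $1 \leq q < \infty$, $l>n-q$, $B = B(x,r)$, and $v \in \W^{1,q}(3B)$. Let
$\mu$ be a Borel probability measure on $B$ such that
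$\mu(B(y,s)) \leq K (s/r)^l$ for all $y \in \R^n$ and $s>0$. If $\fv$ exists
$\mu$-almost everywhere, then
\begin{align*}
 \int_B |\fv - v_B| \d \mu
 \leq C(n,q,l,K) \, r \, \big((|\nabla v|^q)_{3B}\big)^{1/q}.
\end{align*}
\end{lemma}

\begin{proof}
Put $g := |\nabla v|^q$ and $r_k := 2^{1-k} r$. For $z \in B$ we have
$B \subseteq B(z,r_0) \subseteq 3B$. If $\fv(z)$ exists, then Poincar\'e's
inequality and a telescoping sum give
\begin{align}
\label{eq:Telescope}
 |\fv(z) - v_B| \lesssim r \sum_{k=0}^\infty 2^{-k}
 \big(g_{B(z,r_k)}\big)^{1/q}.
\end{align}
By Tonelli's theorem,
\begin{align*}
 \int_B g_{B(z,r_k)} \d \mu(z)
 \lesssim r_k^{-n} \int_{3B} g(y) \, \mu(B(y,r_k)) \d y
 \lesssim 2^{k(n-l)} g_{3B}.
\end{align*}
Integrate \eqref{eq:Telescope} against $\mu$ and use H\"older's inequality in
each term. The resulting series $\sum_k 2^{-k} 2^{k(n-l)/q}$ converges because
$n-l<q$.
\end{proof}

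The second lemma is due to Haj{\l}asz, Koskela and
Tuominen~\cite[Thm.~2]{HKT}. We include a short proof which, like theirs,
tests the extension operator with radial functions.

\begin{lemma}
\label{lem:Density}
Let $V$ be a domain with a bounded extension operator
$\W^{1,p}(V) \to \W^{1,p}(\R^n)$ and let $x \in \cl{V}$. Then
$m(r) := |B(x,r) \cap V| \gtrsim r^n$ for small $r>0$.
\end{lemma}

\begin{proof}
The function $m$ is continuous and positive on $(0,\infty)$. For $r \leq 1$
let $v$ be the extension of the function $y \mapsto (r-|y-x|)_+$ on $V$. Then
$\|v\|_{\W^{1,p}(\R^n)} \lesssim m(r)^{1/p}$.

If $p<n$, put $p^* := np/(n-p)$. The inequalities of H\"older and Sobolev give
\begin{align*}
 I(r) := \int_0^r m(s) \d s = \int_{B(x,r) \cap V} v \d y
 \leq m(r)^{1-1/p^*} \|v\|_{\L^{p^*}(\R^n)} \lesssim I'(r)^{1+1/n}.
\end{align*}
Thus $(I^{1/(n+1)})' \gtrsim 1$, and therefore
$r \, m(r) \geq I(r) \gtrsim r^{n+1}$.

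If $p \geq n$, let $r$ be so small that $V \not\subseteq B := B(x,r)$. Take a
path in $V$ from $B(x,r/2)$ to the complement of $B$. For $r/2<t<r$ let $z(t)$
be its first point with $|z(t)-x| = t$. The map $z$ is Borel, since the hitting
time increases with $t$. Let $\mu$ be the image under $z$ of the normalized
Lebesgue measure on $(r/2,r)$. From $|t-t'| \leq |z(t)-z(t')|$ we get
$\mu(B(y,s)) \leq 4s/r$. Moreover $\fv(z(t)) = r-t$, as $V$ is open.
Lemma~\ref{lem:Trace} with $l=1$ and $q=p$ yields
\begin{align*}
 \frac{r}{8} \leq \frac{2}{r} \int_{r/2}^r |r-t-v_B| \d t
 \lesssim r \bigg(\frac{m(r)}{r^n}\bigg)^{1/p}. & \qedhere
\end{align*}
\end{proof}

\section{A replacement for Swanson and Ziemer's argument}
\label{Sec:Dirichlet}

\noindent In this section $U \subseteq \R^n$ is any bounded open set. A star
denotes extension by zero to $\R^n$. Recall that $f \in \W^{1,q}_0(U)$ implies
$f^* \in \W^{1,q}(\R^n)$ and $\nabla f^* = (\nabla f)^*$. Part (a) of the next
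result is the theorem of Swanson and Ziemer~\cite{SZ}, and part (b) corresponds
to the addendum in \cite[Prop.~4.1]{ET}.

\begin{proposition}
\label{prop:Dirichlet}
Let $1<p<\infty$ and $f \in \W^{1,p}(U)$. Suppose that the interior trace of
$f$ vanishes at every point of $\partial U \setminus Z$.
\begin{enumerate}
 \item[(a)] If $\gp(Z) = 0$, then $f \in \W^{1,p}_0(U)$.
 \item[(b)] If $\cH_{n-1}(Z) = 0$, then $f \in \W^{1,1}_0(U)$, and consequently
 $f^* \in \W^{1,p}(\R^n)$.
\end{enumerate}
\end{proposition}

Both parts come from one lemma, in which there is no exceptional set.

\begin{lemma}
\label{lem:Baire}
Let $1 \leq q < \infty$ and $w \in \W^{1,q}(U)$. If
$A := \{y \in U : w(y) \neq 0\}$ has Lebesgue density zero at every point of
$\partial U$, then $w \in \W^{1,q}_0(U)$.
\end{lemma}

\begin{proof}
Call $x \in \R^n$ \emph{good} if there is a ball around $x$ such that
$\varphi w \in \W^{1,q}_0(U)$ for every Lipschitz function $\varphi$ with
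compact support in that ball. The set $S$ of points that are not good is closed
and contained in $\partial U$. By a partition of unity,
\begin{align}
\label{eq:Good}
 \varphi w \in \W^{1,q}_0(U) \quad
 \text{for all Lipschitz $\varphi$ with compact support in $\R^n \setminus S$.}
\end{align}
In particular, $w^* \in \W^{1,q}_{\mathrm{loc}}(\R^n \setminus S)$ with gradient
$(\nabla w)^*$. If $S$ is empty, then \eqref{eq:Good} with $\varphi = 1$ on $U$
proves the lemma. Assume that it is not.

\medskip

\emph{Step 1: Baire's theorem.} Put $\delta := \frac{1}{2} (5 \sqrt{n})^{-n}$.
The sets
\begin{align*}
 S_k := \{z \in S : |B(z,s) \cap A| \leq \delta s^n
 \text{ for all $0<s \leq 1/k$}\} \qquad (k \geq 1)
\end{align*}
are closed, and by hypothesis they cover $S$. Hence there are $k$, a point
$x_0 \in S$, and $\rho>0$ such that $S \cap B(x_0,2\rho) \subseteq S_k$. We
shall reach a contradiction by showing that $x_0$ is good.

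\medskip

\emph{Step 2: Poincar\'e's inequality.} Let $0<5r<\min\{\rho,1/k\}$ and
\begin{align*}
 T_r := B(x_0,\rho) \cap \{2r \leq \dist_S \leq 3r\}.
\end{align*}
Tile $\R^n$ by closed cubes of diameter $r$ and let $Q$ be one that meets
$T_r$. Then $r \leq \dist_S \leq 4r$ on $Q$, so $w^* \in \W^{1,q}(Q)$. A point
$z \in S$ nearest to some point of $Q \cap T_r$ lies in $B(x_0,2\rho)$, hence in
$S_k$, and $Q \subseteq B(z,5r)$. Therefore
\begin{align*}
 |Q \cap A| \leq \delta (5r)^n = \tfrac{1}{2} |Q|.
\end{align*}
As $w^*$ vanishes on half of $Q$, Poincar\'e's inequality gives
$\int_Q |w^*|^q \lesssim r^q \int_Q |\nabla w^*|^q$. Summing over these cubes,
we find
\begin{align}
\label{eq:Layer}
 \frac{1}{r^q} \int_{U \cap T_r} |w|^q \d y
 \lesssim \int_{U \cap \{\dist_S \leq 4r\}} |\nabla w|^q \d y
 \longrightarrow 0 \qquad (r \to 0),
\end{align}
where the limit holds because $\dist_S>0$ on $U$.

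\medskip

\emph{Step 3: Cutting off.} Let $\varphi$ be Lipschitz with compact support in
$B(x_0,\rho)$ and put $\chi_r := \min\{1, (r^{-1}\dist_S - 2)_+\}$. By
\eqref{eq:Good} we have $\chi_r \varphi w \in \W^{1,q}_0(U)$. As $r \to 0$, the
functions $\chi_r$ tend to $1$ pointwise and boundedly on $U$. Also
$|\varphi \nabla \chi_r| \lesssim r^{-1} \mathbf{1}_{T_r}$, so
$\varphi w \nabla \chi_r \to 0$ in $\L^q(U)$ by \eqref{eq:Layer}. It follows
that $\chi_r \varphi w \to \varphi w$ in $\W^{1,q}(U)$. Thus
$\varphi w \in \W^{1,q}_0(U)$, and $x_0$ is good.
\end{proof}

The proposition follows by truncating and removing the exceptional set, as in
the usual proof of the Havin--Bagby theorem.

\begin{proof}[Proof of Proposition~\ref{prop:Dirichlet}]
Let $q := p$ in case (a) and $q := 1$ in case (b). There are functions
$0 \leq \psi_k \leq 1$, each equal to $1$ on a neighborhood of $Z$, that tend to
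$0$ in $\W^{1,q}(\R^n)$. In case (a), choose $h_k \geq 0$ with $h_k \to 0$ in
$\L^p(\R^n)$ and $G_1 \ast h_k \geq 1$ on $Z$, and put
$\psi_k := \min\{1, 2 G_1 \ast h_k\}$. This works by
Proposition~\ref{prop:Classical}(b), since $G_1 \ast h_k$ is lower
semicontinuous by Fatou's lemma. In case (b), cover $Z$ by open balls
$B(x_i,r_i)$ with $\sum_i r_i^{n-1} < 1/k$ and put
\begin{align*}
 \psi_k(y) := \min \Big\{1, \sum_i \big(2 - |y-x_i|/r_i\big)_+ \Big\},
\end{align*}
so that $\|\psi_k\|_{\W^{1,1}(\R^n)} \lesssim 1/k$. In both cases we pass to a
subsequence with $\psi_k \to 0$ almost everywhere.

Treating the positive and negative parts of $\operatorname{Re} f$ and
$\operatorname{Im} f$ separately, we may assume $f \geq 0$. For $t>0$ let
$f_t := \min\{(f-t)_+, 1/t\}$. Lemma~\ref{lem:Baire} applies to
$w := (1-\psi_k) f_t \in \W^{1,q}(U)$. Indeed, $w$ vanishes near each point of
$Z$, and at $x \in \partial U \setminus Z$ we have
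\begin{align*}
 |B(x,r) \cap \{w \neq 0\}| \leq \frac{1}{t} \int_{B(x,r) \cap U} f \d y
 = o(r^n).
\end{align*}
So $(1-\psi_k) f_t \in \W^{1,q}_0(U)$. Since $f_t$ is bounded, these functions
tend to $f_t$ in $\W^{1,q}(U)$ as $k \to \infty$, and $f_t \to f$ in
$\W^{1,q}(U)$ as $t \to 0$. Hence $f \in \W^{1,q}_0(U)$. In case (b) this
gives $\nabla f^* = (\nabla f)^*$, which is $p$-integrable.
\end{proof}

\section{Proof of the main result}
\label{Sec:Proof}

\noindent We first reduce to pure Dirichlet conditions on a larger set. The
gluing construction and the use of measure density to preserve traces come
from \cite[Sec.~6]{EHR} and \cite[Sec.~5]{ET}.

Cover the compact set $\cl{\partial \Omega \setminus D}$ by finitely many sets
$U_1, \ldots, U_N$ from Assumption~\ref{ass:Extension}, with extension operators
$\E_1, \ldots, \E_N$. Choose $\eta_j \in \C_0^\infty(U_j)$ such that
$\eta_0 := 1 - \sum_{j=1}^N \eta_j$ vanishes near
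$\cl{\partial \Omega \setminus D}$. Fix an open ball $B_0$ containing
$\cl{\Omega}$ and the supports of $\eta_1, \ldots, \eta_N$, and let
$U := B_0 \setminus D$. Then $\Omega \subseteq U$ and
$\partial U = D \cup \partial B_0$. For $u \in \W^{1,p}(\Omega)$ define on $U$
\begin{align*}
 \E u := \eta_0 u^* + \sum_{j=1}^N \eta_j v_j,
 \qquad \text{where } v_j := \E_j(u|_{U_j \cap \Omega}).
\end{align*}
This function equals $u$ on $\Omega$ and vanishes near $\partial B_0$. Since
$\eta_0$ vanishes near $U \cap \partial \Omega$, the operator
$\E: \W^{1,p}(\Omega) \to \W^{1,p}(U)$ is well defined and bounded.

\begin{lemma}
\label{lem:Transfer}
For each $u \in \W^{1,p}(\Omega)$ there is a set $Z_u$ with $\gp(Z_u) = 0$ such
that, at every $x \in D \setminus Z_u$ where the interior trace of $u$
vanishes, that of $\E u$ vanishes too.
\end{lemma}

\begin{proof}
Let $Z_u$ consist of the points that are not Lebesgue points of some $v_j$, and
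let $x$ be as in the statement. If $j \geq 1$ and $x \in U_j$, then $x$ lies in
the closure of $U_j \cap \Omega$. On that domain $v_j = u$, so
\begin{align*}
 |\fv_j(x)| \, |B(x,r) \cap U_j \cap \Omega|
 \leq \int_{B(x,r)} |v_j - \fv_j(x)| \d y
 + \int_{B(x,r) \cap \Omega} |u| \d y = o(r^n).
\end{align*}
Lemma~\ref{lem:Density} forces $\fv_j(x) = 0$, that is,
$\int_{B(x,r)} |v_j| \d y = o(r^n)$. If $x \notin U_j$, then $\eta_j$ vanishes
near $x$. Summing over $j$ and adding the term $\eta_0 u^*$ gives the claim.
\end{proof}

Theorem~\ref{thm:main} now results from the following implications.

\subsection*{(ii) \To{} (i)}
Lemma~\ref{lem:Transfer} and Proposition~\ref{prop:Dirichlet}(a) give
$\E u \in \W^{1,p}_0(U)$. Functions in $\C_0^\infty(U)$ restrict to functions in
$\C_D^\infty(\Omega)$, so $u \in \W^{1,p}_D(\Omega)$.

\subsection*{(i) \To{} (iii)}
Functions in $\C_D^\infty(\Omega)$ satisfy (ii), so $\E$ maps them into
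$\W^{1,p}_0(U)$, as we have just seen. By continuity, $\E u \in \W^{1,p}_0(U)$.
Hence the extension $v := (\E u)^*$ is a limit in $\W^{1,p}(\R^n)$ of smooth
functions that vanish on $D$. By Proposition~\ref{prop:Classical}(a), $\fv = 0$
holds $\gp$-almost everywhere on $D$.

\subsection*{(iii) \To{} (ii)}
By Proposition~\ref{prop:Classical}(a), $\gp$-almost every $x \in D$ is a
Lebesgue point of $v$ with $\fv(x) = 0$. At such a point
$\int_{B(x,r) \cap \Omega} |u| \d y \leq \int_{B(x,r)} |v| \d y = o(r^n)$.

\subsection*{(iii) \To{} (iv) and (ii) \To{} (vi)}
Both are immediate from Proposition~\ref{prop:Classical}(c).

\subsection*{(iv) \To{} (v)}
We prove a pointwise Hardy inequality, following Haj{\l}asz~\cite{Hajlasz} and
Kinnunen and Martio~\cite{KM}. We may assume $D \neq \emptyset$. As $D$ is
compact and Ahlfors regular, $\cH_l(B(y,s) \cap D) \lesssim s^l$ holds for all
balls, and the reverse bound holds for $y \in D$ and $s \leq \diam \Omega$. Fix
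$q$ with $\max\{1,n-l\} < q < p$, put $g := |\nabla v|^q$, and let $Mg$ be its
Hardy--Littlewood maximal function.

Let $x \in \Omega$, $r := 2 \dist_D(x)$, and $B := B(x,r)$. This ball contains a
ball of radius $r/2$ centered on $D$. So the normalized restriction $\mu$ of
$\cH_l$ to $B \cap D$ is admissible in Lemma~\ref{lem:Trace}, with $K$
independent of $x$. Since $\fv = 0$ holds $\mu$-almost everywhere, we obtain
$|v_B| \lesssim r \, Mg(x)^{1/q}$. For almost every $x$ we have $u(x) = \fv(x)$,
and \eqref{eq:Telescope} with $z=x$ gives the same bound for $|u(x) - v_B|$.
Altogether,
\begin{align*}
 |u| / \dist_D \lesssim (Mg)^{1/q} \qquad \text{almost everywhere on $\Omega$.}
\end{align*}
The right-hand side is in $\L^p(\R^n)$ by the maximal theorem in
$\L^{p/q}(\R^n)$.

\subsection*{(v) \To{} (ii)}
Let $h := (|u|/\dist_D)^* \in \L^p(\R^n)$. The set $\{G_1 \ast h = \infty\}$ has
capacity zero, because $\ep h$ is a competitor in the definition of $\gp$ for
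every $\ep>0$. Let $x \in D$ lie outside this set. On $B(x,r) \cap \Omega$ we
have $|u| \leq r h$, so Proposition~\ref{prop:Classical}(b) gives for $r \leq 1$
\begin{align*}
 \frac{1}{r^n} \int_{B(x,r) \cap \Omega} |u| \d y
 \leq r^{1-n} \int_{B(x,r)} h \d y
 \lesssim \int_{B(x,r)} G_1(x-y) h(y) \d y.
\end{align*}
The last integral tends to $0$ with $r$, since $G_1 \ast h(x) < \infty$.

\subsection*{(vi) \To{} (iv)}
By Lemma~\ref{lem:Transfer} and Proposition~\ref{prop:Classical}(c), the
interior trace of $\E u$ vanishes on $\partial U$ outside a set $Z$ with
$\cH_l(Z) = 0$. As $l \leq n-1$, also $\cH_{n-1}(Z) = 0$.
Proposition~\ref{prop:Dirichlet}(b) shows that the extension $v := (\E u)^*$
belongs to $\W^{1,p}(\R^n)$, and $\fv = 0$ on $D \setminus Z$ by the choice of
$Z$. \hspace*{\fill} $\square$

\section{A counterexample}
\label{Sec:Example}

\noindent If $l>n-1$, then an $l$-Ahlfors regular set can contain a piece of a
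hyperplane, which $\cH_l$ does not see but across which a function may jump.

\begin{example}
\label{Ex:Sharp}
Let $1<p<\infty$ and $n-1<l<n$. Define $\lambda \in (0,1/2)$ by
$2\lambda^{l-n+1} = 1$, and let $\Gamma \subseteq [0,1]$ be the Cantor set
generated by $t \mapsto \lambda t$ and $t \mapsto \lambda t + 1 - \lambda$. Put
\begin{align*}
 D := [0,1]^{n-1} \times \Gamma, \qquad \Omega := (-2,2)^n \setminus D.
\end{align*}
The product of Lebesgue measure on $[0,1]^{n-1}$ with the natural measure on
$\Gamma$ gives mass $\sim r^l$ to balls of radius $r<1$ centered on $D$, so $D$
is $l$-Ahlfors regular. The set $\Omega$ is connected, since from any of its
points in $[0,1]^n$ one can leave that cube in the direction of the first axis
without meeting $D$. We have $D \subseteq \partial \Omega$, and
Assumption~\ref{ass:Extension} holds because $\partial \Omega \setminus D$ is
the boundary of $(-2,2)^n$, which has positive distance from $D$.

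Take $\varphi \in \C_0^\infty((0,1)^{n-1} \times (-1,1))$ equal to $1$ near
$(\frac{1}{2}, \ldots, \frac{1}{2}, 0)$ and let
$u := \varphi \mathbf{1}_{\{y_n<0\}}$. The jumps of $u$ lie in
$F := [0,1]^{n-1} \times \{0\} \subseteq D$, so $u \in \W^{1,p}(\Omega)$. Since
$u$ vanishes near every point of $D \setminus F$ and $\cH_l(F) = 0$, condition
(vi) holds. However, the limit defining the interior trace equals $1/2$ on an
$(n-1)$-dimensional disc in $F$, and this disc has positive capacity by
Proposition~\ref{prop:Classical}(c). Thus (ii) fails, and with it all of
(i)--(v).
\end{example}

\end{document}
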